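# Fundamental groups of open Enriques surfaces and log Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fundamental group of the smooth part of an Enriques surface with arbitrary Du Val singularities. Exactly 40 groups occur: 37 finite groups, of order at most 96, and three crystallographic groups. For every log terminal projective surface whose canonical divisor is numerically but not linearly trivial, we show that this group is soluble and, if finite, has order at most 320. Both bounds are attained.

## Introduction

The ground field is $\mathbf C$. For a normal projective surface $S$, we write $S^0$ for its smooth part and $\widetilde S$ for its minimal resolution. This note is about $\pi_1(S^0)$ when $S$ has log terminal singularities and $K_S\equiv 0$.

Keum and Zhang [KZ, Theorems 1 and 2] tabulated this group for K3 and Enriques surfaces with singularities of Dynkin type $cA_{p-1}$, where $p$ is prime. For K3 surfaces this hypothesis has since been removed. After partial results in [CKO], Campana [Ca] proved that the group is finite unless the surface is a torus quotient. The possible groups therefore come from the lists of Xiao [X] and Fujiki [Fu]. See [GPP] for the configurations of singularities and [FGSW] for higher dimensions.

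For Enriques surfaces, Rams and Schütt [RS] corrected and completed the case $4A_2$, and Mendes Lopes and Pardini [MLP] described the surfaces with eight nodes. The possible singularities are classified in [HKO], [Sc] and [Sh], but to our knowledge the groups have been studied only for the types $cA_{p-1}$. For general $S$, a finite $\pi_1(S^0)$ acts faithfully on a K3 surface, so it has order at most 3840 by Kondo [Ko]. See [GLM] for log Calabi–Yau pairs.

Our first theorem removes every restriction on the Du Val singularities in the Enriques case.

**Theorem 1.** *Let $W$ be an Enriques surface with Du Val singularities of any Dynkin type $\Delta$, and let $G=\pi_1(W^0)$. Then $G$ is one of $40$ groups, all of which occur.*

(1) *$G$ is infinite if and only if $\Delta=8A_1$ or $2A_3+3A_1$. It is then one of the three groups in 3.1.*

(2) *Otherwise $G$ is one of the $37$ groups in Table 1. In particular $|G|\le 96$, with equality if and only if $\Delta=A_3+3A_2$.*

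The next theorem finds the group of a given surface. Let $X\to W$ be the K3 cover, $\sigma$ its involution, and $\pi:\widetilde X\to\widetilde W$ the induced map. Put $H=\pi_1(X^0)$. Let $R_X\subset \mathrm H^2(\widetilde X,\mathbf Z)$ be the lattice spanned by the exceptional curves. A bar denotes primitive closure.

**Theorem 2.** *Suppose that $G$ is finite.*

(1) *$H$ is non-abelian if and only if $\Delta$ contains the diagram of one of Nos. 12–19 in Table 1. Then $G$ is given by the row of largest order whose diagram is contained in $\Delta$. In No. 17, $G=G'_{64}$ if and only if the sum of the two curves of $2A_1$ and the two end curves of $A_3$ is divisible by $2$ in $\operatorname{Pic}\widetilde W$.*

(2) *If $H$ is abelian, its character group is $\overline{R_X}/R_X$. The group $G$ is determined by the action of $\sigma$ and the following rule. For $g\in G\setminus H$ and $\lambda\in\overline{R_X}$ with $\sigma\lambda=-\lambda$, the character defined by $\lambda$ takes the value $1$ at $g^2$ if $\pi_*\lambda=0$ in $\operatorname{Pic}\widetilde W$, and the value $-1$ otherwise.*

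Finally we allow all log terminal singularities. This includes the log Enriques surfaces of [Z], of every index.

**Theorem 3.** *Let $S$ be a normal projective surface with log terminal singularities such that $K_S\equiv0$ and $K_S\not\sim0$. Then $\pi_1(S^0)$ is soluble. If it is finite, then*
$$|\pi_1(S^0)|\le 320 .$$
*This bound is attained. When equality holds, $S$ has exactly four singular points, of types $A_4$, $A_3$, $A_1$ and $\frac18(1,3)$, and $\pi_1(S^0)$ is the group of maps $x\mapsto ax^{2^j}+b$ of $\mathbf F_{16}$ with $a^5=1$.*

**Remark 4.** (1) Theorem 1 gives new information even for nodes. No. 14 of [KZ, Table 2], the group $(\mathbf Z/2)^4$ for $7A_1$, was left open there. It does not occur, as Shimada [Sh] guessed. No. 9 of that table, the group $(\mathbf Z/2)^2$ for $6A_1$, does not occur either (Remark 1.6). The dihedral group of order 8, excluded in [KZ, Lemma 3.9], does occur for $6A_1$.

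(2) The finiteness criterion in Theorem 1 (1) also follows from the known K3 case, and the two groups for $8A_1$ correspond to the two families of [MLP].

(3) For rational log Enriques surfaces we obtain the optimal bound, but not a complete list of groups.

Theorems 1 and 2 are proved in §§2–4, and Theorem 3 in §5. We write $C_n$, $\mathrm{Dih}_n$ and $Q_n$ for the cyclic, dihedral and binary dihedral groups of order $n$. A subdiagram is always a full subdiagram.

## §1. Preliminaries

**1.1.** Let $S$ be a log terminal projective surface with $K_S\equiv0$. Its index $I$ is the least positive integer with $IK_S\sim0$. The canonical cover $X\to S$ is cyclic of degree $I$ and étale over $S^0$. The surface $X$ is abelian or is a K3 surface with Du Val singularities ([Z], [Bl]). Put $G=\pi_1(S^0)$ and $H=\pi_1(X^0)$. Then $G/H=\langle\sigma\rangle$ has order $I$ and acts faithfully on the 2-form of $X$.

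By [Ca, Corollaire 6.7], either $G$ is finite, or $X$ has a finite cover by a torus which is étale over $X^0$. In the second case $S=\mathbf C^2/G$, where $G$ acts by affine maps and its translations form a lattice of rank 4 and finite index.

Suppose that $G$ is finite. The normalization $Y$ of $S$ in the universal cover of $S^0$ is a K3 surface with Du Val singularities, and $\pi_1(Y^0)=1$. The group $G$ acts on $\widetilde Y$, and $H$ is its subgroup of symplectic elements. Let $\Delta_X$ and $\Sigma_H$ be the Dynkin diagrams of $X$ and $\widetilde Y/H$. The birational morphism $\widetilde Y/H\to X$ is crepant, so $\Sigma_H$ is a $\sigma$-invariant subdiagram of $\Delta_X$.

Let $x\in X$ have local fundamental group $\Gamma$, with image $F$ in $H$. Then $Y$ has $[H:F]$ points over $x$, each with local group $\ker(\Gamma\to F)$. The diagram $\Sigma_H$ contains none of the curves over $x$ if $F=1$. It contains all of them if and only if the kernel is trivial.

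**1.2.** In a finite symplectic group acting on a smooth K3 surface, the stabilizer of a point embeds in $SL_2(\mathbf C)$. So it has at most one involution, and it is cyclic if it is abelian. A symplectic automorphism of order 2 (resp. 4) has 8 (resp. 4) fixed points [Ni2].

Xiao [X, Theorem 3 and Table 2], building on [Mu], lists the 81 possible pairs $(H,\Sigma_H)$ with $H\neq1$. Put $c=\operatorname{rank}\Sigma_H$. We use three extracts from his list.

(X1) The pairs in which each type of singularity occurs an even number of times are the pairs $(H,2\Sigma)$ from Nos. 2–19 of Table 1, and $(C_3^2\rtimes C_2,\ 4A_2+8A_1)$.

(X2) One has $8\le c\le19$. If $c\le16$ then $|H|\le18$, and if $c=17$ then $|H|\le48$.

(X3) Table 2 below lists all pairs for which $H$ is insoluble, or $c=18$ and $|H|\ge80$, or $c=19$ and $|H|>96$.

**1.3.** Call $(G,H)$ an *Enriques pair* if the finite group $G$ acts on a smooth K3 surface, its symplectic subgroup $H$ has index 2, and no element of $G\setminus H$ has a fixed point. The quotient is then an Enriques surface with Du Val singularities whose smooth part has fundamental group $G$. For every subgroup $G'\not\subset H$, the pair $(G',G'\cap H)$ is again an Enriques pair.

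Conversely, let $W$ be as in Theorem 1, with $G$ finite. Since $X\to W$ is étale, $(G,H)$ is an Enriques pair on $\widetilde Y$. The Dynkin diagram $\Sigma$ of $\widetilde Y/G$ is a subdiagram of $\Delta$, which we call the *core*. We have $\Sigma_H=2\Sigma$.

Enriques pairs have the following property.

$(*)$ *If the fixed points of a subgroup $F\subset H$ form a non-empty subset of a single $H$-orbit, then no $g\in G\setminus H$ normalizes $F$.*

Indeed, such a $g$ would preserve that orbit, so some element of $Hg$ would have a fixed point.

Let $L$ be the even unimodular lattice of signature $(1,9)$, and let $R\subset L$ be a negative definite root lattice. By [Sh, §1], $\overline R$ is a root lattice whose diagram is a subdiagram of $E_{10}=T_{2,3,7}$. In rank 9 the possibilities, with their discriminants, are
$$\begin{gathered}A_9\ (10),\quad D_9\ (4),\quad A_8+A_1\ (18),\quad A_6+A_2+A_1\ (42),\quad A_5+A_4\ (30),\\ D_5+A_4\ (20),\quad E_6+A_3\ (12),\quad E_7+A_2\ (6),\quad E_8+A_1\ (2).\end{gathered}\tag{1}$$
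Write $\ell_p(R)=\dim\,(R^\vee/R)\otimes\mathbf F_p$.

**Lemma 1.4.** (1) *If $\operatorname{rank}R+\ell_p(R)>10$, then $p$ divides $[\overline R:R]$.*

(2) *None of $2A_2+4A_1$, $A_4+A_3+A_2$ and $D_5+A_2+2A_1$ embeds in $L$.*

(3) *For $W$ as in Theorem 1, let $R\subset\operatorname{Num}\widetilde W\cong L$ be spanned by $\Delta$. Then $|G^{\rm ab}|=2[\overline R:R]$.*

(4) *In 1.1, the exceptional curves of $\widetilde Y\to Y$ span a primitive sublattice of $\mathrm H^2(\widetilde Y,\mathbf Z)$. Hence $Y$ has at most $11$ nodes and at most $7$ points of type $A_2$.*

*Proof.* For a primitive sublattice of a unimodular lattice, $\ell_p$ is at most the corank. This gives (1).

(2) The only proper even overlattice of $2A_2+4A_1$ is $2A_2+D_4$. By (1), this would be the primitive closure. But $E_{10}$ contains a unique $D_4$, and the vertices neither in it nor adjacent to it form $A_4$, which does not contain $2A_2$.

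The second lattice has discriminant 60, which is not a square times a number in the list (1). For the third, of discriminant 48, the closure would be $E_6+A_3$. Then $D_5+A_1$ would have finite index in $E_6$, which the discriminants forbid.

(3) By duality, $\mathrm H_1(W^0,\mathbf Z)=\mathrm H^3(\widetilde W,\Delta;\mathbf Z)$. So there is an exact sequence
$$\mathrm H^2(\widetilde W,\mathbf Z)\to R^\vee\to \mathrm H_1(W^0,\mathbf Z)\to \mathrm H^3(\widetilde W,\mathbf Z)=\mathbf Z/2\to0 .$$
The first map has image $\overline R^{\,\vee}$, because $L$ is unimodular.

(4) The same sequence for $Y$ gives primitivity. Hence $\operatorname{rank}+\ell_p\le22$ for this sublattice, which gives both bounds. ∎

In the next lemma and its applications, cohomology has coefficients in $\mathbf F_2$. Let $V$ be a singular K3 or Enriques surface with Du Val singularities and root lattice $R$. Let $U$ be the compact 4-manifold obtained by removing small conical neighbourhoods of the singular points. Put
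$$N=\ker\big(\mathrm H^2(U)\to \mathrm H^2(\partial U)\big),\qquad d=\dim \mathrm H^1(U).$$
Since $\mathrm H^2(\pi_1(U))$ injects into $\mathrm H^2(U)$, the classes of $\mathrm H^2(\pi_1(U))$ which vanish on all local groups form a subspace of $N$.

**Lemma 1.5.** (1) $\dim N=b_2(\widetilde V)-\operatorname{rank}R-\ell_2(R)+2d$.

(2) *Let $V=W$ be Enriques, and let $\kappa\in \mathrm H^1(G)$ be the class of the K3 cover. If $\kappa^2\neq0$, then $\dim \kappa \mathrm H^1(G)<\dim N$.*

*Proof.* (1) Put $b=b_2(\widetilde V)-\operatorname{rank}R$. Let $n$ be the number of singular points, and let $k$ be the dimension of the kernel of $\mathrm H^1(U)\to \mathrm H^1(\partial U)$. Then $e(U)=b+2-n$ and $h^3(U)=h^1(U,\partial U)=n-1+k$. Hence $h^2(U)=b+d+k$.

The images of $\mathrm H^1(U)$ and $\mathrm H^2(U)$ in $\mathrm H^*(\partial U)$ are exact annihilators of each other, and $h^1(\partial U)=\ell_2(R)$. So the image of $\mathrm H^2(U)$ has dimension $\ell_2(R)-d+k$. Subtracting gives (1).

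(2) The space $N$ is the image of $\mathrm H^2(U,\partial U)$, and the intersection form on it is non-degenerate. The class $\kappa$ vanishes on $\partial U$. So it lifts to some $\kappa'\in \mathrm H^1(U,\partial U)$, and $\kappa \mathrm H^1(G)\subset N$.

The canonical bundle of $U$ is the complexification of the real line bundle with class $\kappa$. Thus $w_2(U)=\kappa^2$, while $w_1(U)=0$. For $\alpha\in \mathrm H^1(G)$, the Wu formulas in $\mathrm H^4(U,\partial U)$ give
$$\kappa^2\cdot\kappa'\alpha=(\kappa'\alpha)^2=Sq^1(\kappa'^2\alpha)=0 .$$
So the non-zero element $\kappa^2\in N$ is orthogonal to $\kappa \mathrm H^1(G)$. Hence this subspace is proper. ∎

**Remark 1.6.** If $\Delta=6A_1$ and $G=C_2^2$, then $\mathrm H^*(G)$ is a polynomial ring and $\dim\kappa \mathrm H^1(G)=2=\dim N$. So this case does not occur.

## §2. The Enriques case with $G$ finite

We shall show that every Enriques pair appears in Table 1. Replacing $W$ by $\widetilde Y/G$, we assume in this section that $\Delta=\Sigma$.

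By (X1) and Lemma 1.4 (2), $H$ and $\Sigma$ are as in one of the 19 rows. Nos. 1–7 and 9 list all groups containing $H$ with index 2. It remains to treat the other rows.

**2.1.** We first define the larger groups of the table.

(a) Let $\omega$ be a primitive cube root of unity. With units acting by multiplication, put
$$G_{32}=(\mathbf Z[\omega]/4)\rtimes\langle1+2\omega\rangle,\qquad G_{96}=(\mathbf Z[\omega]/4)\rtimes\langle\omega,1+2\omega\rangle .$$

(b) Let $F=\langle s,t\rangle$ be either $\mathrm{Dih}_8$, with $s,t$ involutions, or $Q_8$. Let $z$ be its central involution. Extend $\langle u\rangle\times F\cong C_2\times F$ by an element $g$ with
$$g^2=s,\qquad gtg^{-1}=tu,\qquad gug^{-1}=uz .$$
The result is $G'_{32}$ if $F=\mathrm{Dih}_8$, and $G''_{32}$ if $F=Q_8$.

(c) Extend the additive group $M=\mathbf Z[\sqrt2]/4$ by an element $g$ acting as $1+\sqrt2$, with $g^4\in M$. The result is $G_{64}$ if $g^4=0$, and $G'_{64}$ if $g^4=2\sqrt2$. Put $H_{32}=\langle M,g^2\rangle\subset G_{64}$. This is the group $\Gamma_4c_2$ of [X] (see also Example 4.3). Since $1+g+g^2+g^3$ annihilates $M$, one checks that $G_{64}$ has exponent 4. The group $G'_{64}$ has exponent 8.

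**Lemma 2.2.** (1) *If $H=C_2^3$, then $G=C_4\times C_2^2$ or $C_2^2\rtimes C_4$.*

(2) *If $H=\mathrm{Dih}_{10}$, then $G=\mathbf F_5\rtimes\mathbf F_5^*$.*

*Proof.* (1) The two groups named are the non-split extensions. Suppose that $G\setminus H$ contains an involution $g$. Then $\kappa^2\ne0$, and $G=C_2^4$ or $C_2\times\mathrm{Dih}_8$. Since $\Delta=7A_1$, we have $\dim N=2d-4$.

In the first case $\dim\kappa \mathrm H^1(G)=4=\dim N$. In the second case $\dim N=2$. Restriction to the subgroup $C_2^2$ generated by $g$ and the direct factor shows that $\dim\kappa \mathrm H^1(G)\ge2$. Both cases contradict Lemma 1.5.

(2) The only other possibility is $G=\mathrm{Dih}_{20}$, whose cohomology is that of $C_2^2$. Since $\Delta=A_4+4A_1$, it would give $\dim\kappa \mathrm H^1(G)=2=\dim N$. ∎

**Lemma 2.3.** *If $H$ is $C_3^2$, $\mathfrak A_4$, $C_2\times\mathfrak A_4$ or $C_3^2\rtimes C_4$, then $G$ is as in Table 1.*

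*Proof.* In the first three cases, Lemma 1.4 shows that 3 divides $|G^{\rm ab}|$. If $H=C_3^2$, an involution of $G$ therefore cannot invert $H$. This leaves $C_3\times C_6$ and $C_3\times\mathfrak S_3$.

In the next two cases, $G$ induces only inner automorphisms on its normal subgroup $\mathfrak A_4$. Otherwise the elements of order 3 would be conjugate to their inverses. So $G=\mathfrak A_4\times C$, where $C$ has order 2 or 4. If $C=C_2^2$, a Sylow 2-subgroup of $G$ contradicts Lemma 2.2.

In the last case $\Delta=2A_3+A_2+A_1$ has discriminant 96. The list (1) gives $[\overline R:R]=4$, so $|G^{\rm ab}|=8$. Thus $G=C_3^2\rtimes C$ with $C$ abelian of order 8. The group $C$ acts through the centralizer $\mathbf F_9^*$ of $C_4$ in $GL_2(\mathbf F_3)$. If the action were not faithful, some involution outside $H$ would invert $C_3^2$, contrary to the first case. Hence $G=\mathbf F_9\rtimes\mathbf F_9^*$. ∎

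**Lemma 2.4.** *If $H=C_4^2$, then $G=G_{32}$. If $H=C_4^2\rtimes C_3$, then $G=G_{96}$. If $H=H_{32}$, then $G=G_{64}$ or $G'_{64}$.*

*Proof.* In each case $M=C_4^2$ is characteristic in $H$. In $H_{32}$, whose centre has order 4, it is the only abelian subgroup of index 2.

By 1.2, the four fixed points of a subgroup $C_4\subset M$ form one $M$-orbit. By $(*)$, an element $g\in G\setminus H$ preserves no such subgroup. This has two consequences for its action on $M$.

(a) If $g$ acts as $1+2A$, with $A$ a matrix over $\mathbf F_2$, then $A$ has no eigenvector. So $A$ is one of the two elements of order 3 in $GL_2(\mathbf F_2)$.

(b) If $g\not\equiv1\pmod2$, then $g^2$ acts non-trivially. Otherwise $v+gv$ would be a fixed element of order 4 for some $v\in M$.

Let $H=M$. By (a) and (b), we can identify $M$ with $\mathbf Z[\omega]/4$ so that $g$ acts as $1+2\omega$. Then $g^2\in M^g=2M=(1+g)M$. So the extension splits and $G=G_{32}$.

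Let $H=M\rtimes C_3$. By the Frattini argument, the normalizer of $C_3$ in $G$ has order 6 and contains an involution $g\notin H$. By (b), $g\equiv1\pmod 2$. Since $C_3$ acts faithfully on $M/2M$, the element $g$ centralizes $C_3$. By (a), it acts as $1+2\omega$ for a generator $\omega$ of $C_3$. Thus $G=G_{96}$.

Let $H=H_{32}=M\rtimes\langle t\rangle$. Here $t$ acts as $1+2B$, where $B$ is an involution in $GL_2(\mathbf F_2)$. If $g$ acted as $1+2A$, then (a) applied to $g$ and $gt$ would show that both $A$ and $A+B$ have order 3. This is impossible, because the two elements of order 3 differ by the identity.

So $g\not\equiv1\pmod2$, and $g^2$ acts as $t$ by (b). Then $g$ is an involution modulo 2, its trace is even, and $M$ is a cyclic $\mathbf Z[g]$-module. As $t$ is not scalar, the Cayley–Hamilton theorem gives $t=2g\pm1$ on $M$. The sign is $+$ because $B$ is invertible. Hence $M\cong\mathbf Z[\sqrt2]/4$, with $g$ acting as $1+\sqrt2$. Finally $g^4\in M^g=\{0,2\sqrt2\}$. ∎

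**Lemma 2.5.** *If $H=C_2\times\mathrm{Dih}_8$, then $G=G'_{32}$. If $H=C_2\times Q_8$, then $G=G''_{32}$.*

*Proof.* Write $H=\langle u\rangle\times F$, let $z$ be the central involution of $F$, and take $g\in G\setminus H$. Since $u$ is not a square in $H$, its eight fixed points have stabilizer $\langle u\rangle$ and form one orbit. By $(*)$, $gug^{-1}=uz$.

On $H/\langle z\rangle\cong\mathbf F_2^3$ we have $(g-1)^2=0$, so $g-1$ has rank at most 1. We claim that its image is spanned by $u$.

If $F=\mathrm{Dih}_8$, then $H$ has two cyclic subgroups of order 4, say $\langle r\rangle$ and $\langle ru\rangle$. Each is the full stabilizer of its four fixed points, which therefore form one orbit. By $(*)$, $g$ exchanges the two subgroups. This proves the claim in this case.

If $F=Q_8$, then $H$ has four subgroups $F_i\cong Q_8$, the complements of $\langle u\rangle$. Let $m_i$ be the number of orbits with stabilizer $F_i$; each such orbit has two points. Since $\Sigma_H=4D_4+2A_1$, the four fixed points of $F_i\cap F_j\cong C_4$ have stabilizer $F_i$ or $F_j$. So $m_i+m_j=2$ for all $i\ne j$, and every $m_i$ is 1. By $(*)$, $g$ normalizes no $F_i$. Hence the image of $g-1$ lies in no complement of $u$, as claimed.

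We can now choose generators $s,t$ of $F$ as in 2.1 (b) so that, modulo $z$, the element $g$ fixes $s$ and sends $t$ to $tu$. After replacing $g$ by $gt$ and $u$ by $uz$ if necessary, we have $gsg^{-1}=s$ and $gtg^{-1}=tu$. Then $g^2$ acts on $H$ as $s$ does, and it commutes with $g$. So $g^2=s$ or $sz$. In the second case replace $g$ by $gu$. ∎

## §3. The Enriques case with $G$ infinite

**3.1.** Each of the following groups is generated by a lattice $\Lambda$ of translations of $\Lambda\otimes\mathbf R$, a linear map $\rho$, and an affine map $g$:
$$\begin{aligned}
\Pi_1&:\ \Lambda=\mathbf Z^4, &&\rho=-1, &&g(x)=(x_1+\tfrac12,\,-x_2+\tfrac12,\,x_4,\,x_3);\\
\Pi_2&:\ \Lambda=\mathbf Z^4, &&\rho=-1, &&g(x)=(x_1+\tfrac12,\,-x_2+\tfrac12,\,x_3,\,-x_4);\\
\Pi_3&:\ \Lambda=\mathbf Z[i]^2, &&\rho=i, &&g(x)=(\bar x_1+\tfrac{1+i}2,\ i\bar x_2+\tfrac{1+i}2).
\end{aligned}$$
They are pairwise non-isomorphic. The first two have point group $C_2^2$ and abelianizations of order 16 and 32. The third has point group $\mathrm{Dih}_8$.

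**Proposition 3.2.** *If $G$ is infinite, then either $\Delta=8A_1$ and $G=\Pi_1$ or $\Pi_2$, or $\Delta=2A_3+3A_1$ and $G=\Pi_3$. All three groups occur. Conversely, $G$ is infinite for these two types.*

*Proof.* Write $W=\mathbf C^2/G$ as in 1.1. Let $\Lambda$ be the translation lattice, and let $P\supset P_0$ be the groups of linear parts of $G\supset H$. An element of $G\setminus H$ has determinant $-1$ and no fixed point, so its linear part has eigenvalues $1$ and $-1$. Thus $P\setminus P_0$ consists of involutions, which invert $P_0$. So $P_0\subset SL_2(\mathbf C)$ is abelian, hence cyclic, say $P_0=\langle\rho\rangle$.

The characteristic polynomial of $\rho$ on $\Lambda$ is the square of a quadratic, so $\rho$ has order $n=2,3,4$ or $6$. It then has $16,9,4$ or $1$ fixed points on $\mathbf C^2/\Lambda$. These give the points of type $A_{n-1}$ on $X$, whose number must be even. So $n=2$ and $\Delta=8A_1$, or $n=4$ and $\Delta=2A_3+3A_1$.

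Choose the origin so that $H=\Lambda\rtimes\langle\rho\rangle$, and take $g(x)=sx+v$ in $G\setminus H$. Since $g$ normalizes $H$ and $g^2\in\Lambda$, we have $(1-\rho)v\in\Lambda$ and $(1+s)v\in\Lambda$. The elements of $G\setminus H$ have no fixed points exactly when
$$(1+s)v\notin(1+s)\Lambda,\qquad(1+\rho s)\rho v\notin(1+\rho s)\Lambda.\tag{2}$$

Let $n=2$. As a $\mathbf Z[\langle s\rangle]$-module, $\Lambda$ is the sum of a free module and lattices $\Lambda_\pm$, of equal rank $a$, on which $s=\pm1$. On a free summand with basis $e,se$, the component of $v$ is $0$ or $(e+se)/2$ modulo $\Lambda$. The latter is removed by moving the origin to $e/2$. Now (2) says that $2v$ has non-zero image in both $\Lambda_\pm/2\Lambda_\pm$. So $a=1$ or $2$, and $G=\Pi_a$.

Let $n=4$. Then $\Lambda$ is a $\mathbf Z[i]$-module with $i=\rho$, and $s$ is antilinear. Such a module of rank one has a generator $f$ with $sf=f$ or $sf=if$. In the first case it is free over $\mathbf Z[\langle is\rangle]$, and in the second over $\mathbf Z[\langle s\rangle]$.

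By the first condition in (2), the saturated rank one submodule containing $(1+s)v$ is of the first kind. By the second condition, $\Lambda$ is not free over $\mathbf Z[\langle is\rangle]$, so the quotient is of the second kind. Thus $\Lambda$ has a basis with $se=e$ and $sf=if+\mu e$. From $s^2=1$ we get $\mu=k(1-i)$ with $k\in\mathbf Z$. Replacing $f$ by $f-ke$ makes $\mu=0$. Each coordinate of $v$ is $0$ or $(1+i)/2$ modulo $\mathbf Z[i]$, and (2) forces both to be non-zero. So $G=\Pi_3$.

The three groups satisfy (2). For each of them $\Lambda\otimes\mathbf R\cong E\oplus E$, where $E$ is a real plane on which $\det\rho=1$ and $\det s=-1$. With the complex structure of $E\otimes\mathbf C$, the quotient is an Enriques surface with the required group.

For the converse, if $\Delta=8A_1$ then $X$ is a Kummer surface [Ni1], so $G$ is infinite. If $\Delta=2A_3+3A_1$, the list (1) gives $|G^{\rm ab}|=16$. Were $G$ finite, §2 would show that $|G|=16$ and that the core is $7A_1$ or $2A_3+2A_1$. In either case $Y$ would have 16 nodes by 1.1, contradicting Lemma 1.4 (4). ∎

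## §4. Examples and the proofs of Theorems 1 and 2

**Proposition 4.1.** *If $\Delta$ is the diagram of one of Nos. 12–19, then the core $\Sigma$ equals $\Delta$.*

*Proof.* The group $G$ is finite by Proposition 3.2. Suppose that $\Sigma\ne\Delta$. We use Table 1, 1.1 and Lemma 1.4 throughout. Note also that contracting only a subdiagram of $\Delta$ gives a surface whose groups are quotients of $G$ and $H$.

*No. 12: $\Delta=A_4+4A_1$.* Here 4 divides $|G|$. The local group of $A_4$ has prime order, so $\Sigma$ contains all or none of $A_4$. Hence $\Sigma=4A_1$ and $H=\langle\iota\rangle$ has order 2. The surface $Y$ has four points of type $A_4$, exchanged in pairs by $\iota$. The anti-invariant part of their root lattice is $(2A_4)(2)$. It has index 5 in the anti-invariant part $E_8(2)$ of $\mathrm H^2(\widetilde Y,\mathbf Z)$ (see [Mo, §5]). This contradicts primitivity.

*No. 13: $\Delta=3A_2+2A_1$.* Here 3 divides $|G|$. So $\Sigma=3A_2$, and $Y$ has 12 nodes, which is impossible.

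*No. 16: $\Delta=A_5+A_2+2A_1$.* This contains $3A_2+2A_1$, so 24 divides $|G|$. The index $[\overline R:R]$ is divisible by 3, hence equals 6 by the list (1). So $|G^{\rm ab}|=12$. Only No. 16 has both properties.

*No. 19: $\Delta=A_3+3A_2$.* Again 24 divides $|G|$, so $\Sigma=3A_2+2A_1$. The local group of $A_3$ has image $C_2$, and $Y$ has 12 nodes.

*No. 18: $\Delta=2A_3+A_2+A_1$.* Here $|G^{\rm ab}|=8$, so $G$ is a 2-group. Then $Y$ has at least 8 points of type $A_2$, which is impossible.

*Nos. 14 and 15: $\Delta=A_3+5A_1$ or $2D_4+A_1$.* Lemma 1.5 (1), applied to $X$, gives $\dim N=2\dim \mathrm H^1(H)-6$. So $\dim \mathrm H^1(H)\ge3$. Since $2D_4+A_1$ does not contain $A_3+5A_1$, we get $\Sigma=7A_1$, $H=C_2^3$ and $N=0$.

The space $\mathrm H^2(H)$ consists of the quadratic forms on $H$. It suffices to find a non-zero one which vanishes in the cohomology of every local group of $X$. The meridians of the 14 curves of $\Sigma_H$ map to involutions of $H$. Each involution occurs twice, because its fixed points form two orbits.

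For $2A_3+10A_1$, the two points of type $A_3$ account for two involutions, and the ten nodes for the other five. As $\dim \mathrm H^2(H)=6$, some non-zero quadratic form vanishes at these five. Its pull-back to a local group $C_4$ is also zero, since products of classes of degree one vanish in $\mathrm H^2(C_4)$.

For $4D_4+2A_1$, each local group $Q_8$ maps onto a subgroup $C_2^2$, whose involutions come from the three end curves. This gives four lines in the Fano plane $\mathbf P(H)$, no three of which are concurrent. They are therefore distinct and cover six points twice each. The seventh point $u$ generates the local image at both nodes. Now take the pull-back to $H$ of the class of the extension $Q_8\to H/\langle u\rangle$.

*No. 17: $\Delta=D_4+A_3+2A_1$.* A subgroup $G'\ne H$ of index 2 gives a double cover $W'\to W$ by an Enriques surface with Du Val singularities. The branch divisor on $\widetilde W$ is non-zero and divisible by 2. So it meets every curve evenly, and its number of components is divisible by 4. It therefore consists of two of the following three pairs: two ends of $D_4$, the ends of $A_3$, and $2A_1$. Accordingly,
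$$W'\text{ has type }\begin{cases}2D_4+A_1&\text{if branched at }A_3\text{ and }2A_1,\\ A_3+5A_1&\text{if branched at }A_3\text{ and }D_4,\\ 3A_3&\text{if branched at }D_4\text{ and }2A_1.\end{cases}\tag{3}$$

Since $\Delta$ contains $A_3+5A_1$, our assumption forces $\Sigma=A_3+5A_1$ and $G=G'_{32}$. The $A_3$ in $\Sigma$ is the component $A_3$ of $\Delta$, and its local group is $\langle st\rangle$ or $\langle stu\rangle$. The character with $g\mapsto1$ and $t\mapsto-1$ is non-trivial on it. By (3) and the previous case, the kernel of this character has order 32, a contradiction. ∎

**Example 4.2.** We realize Nos. 1–7, 9 and 10.

Let $J\to\mathbf P^1$ be an extremal rational elliptic surface with a zero section; these are listed, with their Mordell–Weil groups, in [MP]. Let $\Lambda$ be the fundamental group of a smooth fibre, and $T$ its group of coinvariants under monodromy. Invariant torsion points of the fibre correspond to torsion sections, so $T$ is dual to the Mordell–Weil group.

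In one singular fibre $F_0$, mark a component of multiplicity $m$. In every other singular fibre, mark the component meeting the zero section. Let $\Delta$ consist of the unmarked components. Perform logarithmic transformations of order 2 along two smooth fibres, with half-periods $\alpha/2$ and $\beta/2$, where $\alpha,\beta\in\Lambda\setminus2\Lambda$ are arbitrary. This gives an Enriques surface $\widetilde W$ containing $\Delta$ [BHPV, V.13 and V.23].

The complement of the singular and double fibres is unchanged and has a section. Its fundamental group is a semidirect product of $\Lambda$ and a free group. We obtain $G$ by killing the meridians of the marked components and of the double fibres.

The meridians of the marked components outside $F_0$ lie on the zero section. Killing them gives the direct product of $T$ with the free group on the loops $x,y$ around the double fibres. The other three meridians give
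$$G=\langle\,T,x,y\mid T\text{ central},\ x^2=\alpha,\ y^2=\beta,\ (xy)^m=\gamma\,\rangle ,$$
where $\gamma\in T$ does not depend on $\alpha,\beta$. The images of $\alpha,\beta$ in $T$ can be chosen freely in the cases below, except that they must be non-zero when $T=(\mathbf Z/2)^2$.

Put $z=xy$. The K3 cover is obtained by the base change branched at the two double fibres, so $H=\langle T,z\rangle$. In additive notation $xzx^{-1}=\alpha+\beta-z$. Hence $G$ is a central extension of $\mathrm{Dih}_{2m}$ by $T/\langle m(\alpha+\beta)-2\gamma\rangle$.

In the following table $F_0$ is listed first. In (i) we mark the middle component of $I_2^*$.

| | Singular fibres | $T$ | $m$ | $(\alpha,\beta)$ and $G$ |
|---|---|---|---|---|
| (a) | $I_5,I_5,I_1,I_1$ | $\mathbf Z/5$ | 1 | $(0,0)$: $C_{10}$ |
| (b) | $II^*,I_1,I_1$ | $0$ | 5 | $(0,0)$: $\mathrm{Dih}_{10}$ |
| (c) | $I_6,I_3,I_2,I_1$ | $\mathbf Z/6$ | 1 | $(0,0)$: $C_6\times C_2$; $(3,3)$: $C_{12}$ |
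| (d) | $III^*,I_2,I_1$ | $\mathbf Z/2$ | 3 | $(0,0)$: $\mathrm{Dih}_{12}$; $(1,1)$: $Q_{12}$ |
| (e) | $I_3,I_3,I_3,I_3$ | $(\mathbf Z/3)^2$ | 1 | $(0,0)$: $C_3\times C_6$ |
| (f) | $IV^*,I_3,I_1$ | $\mathbf Z/3$ | 3 | $(0,0)$: $C_3\times\mathfrak S_3$ |
| (g) | $III^*,I_2,I_1$ | $\mathbf Z/2$ | 4 | $(0,0)$: $C_2\times\mathrm{Dih}_8$; $(0,1)$: $C_2^2\rtimes C_4$; $(1,1)$: $C_4\rtimes C_4$ |
| (h) | $I_1^*,I_4,I_1$ | $\mathbf Z/4$ | 2 | $(0,0)$: $C_4\times C_2^2$; $(1,3)$: $C_8\times C_2$; $(0,2)$: $C_4*Q_8$; $(1,1)$: $M_{16}$ |
| (i) | $I_2^*,I_2,I_2$ | $(\mathbf Z/2)^2$ | 2 | $(\gamma,\gamma)$: $C_2\times Q_8$; $\alpha+\beta=\gamma$: $C_4^2$ |

The last column follows from the presentation once we know that $\gamma$ can be taken to be 0 in (a)–(h), and that $\gamma\ne0$ in (i). Multiplying $x$ by an element of $T$ changes $\gamma$ by an arbitrary element of $mT$. This settles (a)–(e).

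In (f), $\gamma\ne0$ would give $G=\mathfrak S_3$. But $\Delta=4A_2$ forces 3 to divide $|G^{\rm ab}|$. In (g) and (h), $\gamma\notin mT$ would give $H=C_8$ when $\alpha+\beta=\gamma$, contrary to §2. In (i), $\gamma=0$ would give $H=C_2^3$, whose core $7A_1$ is not contained in $\Delta=2A_3+2A_1$.

Thus Nos. 6, 7, 9 and 10 occur. The pairs in Nos. 1–5 arise as subgroups of those in Nos. 7 and 9. For instance, the subgroup $\langle x,z\rangle$ in (h) with $(\alpha,\beta)=(0,2)$ gives the pair $(\mathrm{Dih}_8,C_2^2)$ of Remark 4.

**Example 4.3.** On the quartic $\sum x_i^4=0$, let $M\cong C_4^2$ be the group of diagonal maps with entries in $\mu_4$ and determinant 1, modulo scalars. Let $g$ permute the four coordinates cyclically. Then $M$ is generated over $\mathbf Z[g]$ by $\operatorname{diag}(i,-i,1,1)$, and $g^2=1+2g$ on $M$. So $\langle M,g\rangle=G_{64}$, with symplectic subgroup $H_{32}$.

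At a point of $\mathbf P^3$ fixed by an element of $Mg^{\pm1}$, all $x_i^4$ are equal. Such a point is not on the quartic. Hence $(G_{64},H_{32})$ is an Enriques pair.

**Example 4.4.** We realize $G'_{64}$ by an involution of base change type (cf. [HS]). Let $\phi:E\to E'$ be an isogeny of elliptic curves with kernel $\{0,\eta\}$ of order 2. The involution
$$\epsilon(u,v)=(u+\eta,\ \phi(u)-v)$$
of $E\times E'$ commutes with $-1$, and neither $\epsilon$ nor $-\epsilon$ has a fixed point. So it acts freely on the smooth Kummer surface, with an Enriques quotient $\widetilde W$.

The fibration of the Kummer surface over $E/\pm1$ has four fibres of type $I_0^*$, exchanged in pairs by $\epsilon$. The sections $v=0$ and $v=\phi(u)$ are disjoint and are also exchanged. They meet the same component in the fibres over $0$ and $\eta$, and different components in the other two. So $\widetilde W$ has two fibres of type $I_0^*$ and a smooth rational curve $B$ meeting one simple component of the first and two simple components of the second.

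The components of the first fibre disjoint from $B$ form $D_4$. The curve $B$ and the four simple components of the second fibre form $A_3+2A_1$. By Proposition 4.1, $|G|=64$.

The sum of these four simple components is divisible by 2, because the class of a fibre is. By (3) and Proposition 4.1, $G$ contains $G''_{32}$, which has an element of order 8. Hence $G=G'_{64}$.

*Proof of Theorem 1.* In view of §2 and Propositions 3.2 and 4.1, it remains to realize every entry of Table 1.

By [Sc, Theorems 1.1 and 2.1], which complete [HKO], there are Enriques surfaces of types $A_4+A_3+2A_1$, $2D_4+A_1$, $A_5+A_2+2A_1$, $D_4+A_3+2A_1$, $2A_3+A_2+A_1$ and $A_3+3A_2$. Each diagram of Nos. 12–19 is a subdiagram of one of these. So these rows occur by Proposition 4.1, and both groups in No. 17 occur by Examples 4.3 and 4.4.

No. 11 arises from a Sylow 2-subgroup of $G_{96}$. The two pairs in No. 8 arise from a Sylow 2-subgroup of $C_4\times\mathfrak A_4$ and from $\langle g,u\rangle\subset G'_{32}$. Example 4.2 covers the rest. ∎

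*Proof of Theorem 2.* (1) Suppose that $\Delta$ contains the diagram of one of Nos. 12–19. By Proposition 4.1, $H$ surjects onto the non-abelian group $H$ of that row. Conversely, if $H$ is non-abelian, then the core is one of these diagrams and is contained in $\Delta$. This proves the first two assertions.

In No. 17, the divisibility implies $G=G'_{64}$ as in Example 4.4. Conversely, $G'_{64}$ has the subgroup $\langle\sqrt2M,g\rangle$ of index 2, whose symplectic part is $C_2\times Q_8$. The corresponding double cover has type $2D_4+A_1$, and (3) gives the divisibility.

(2) The character group of $H$ is the torsion subgroup of $\mathrm H^2(X^0,\mathbf Z)=\mathrm H^2(\widetilde X,\mathbf Z)/R_X$, namely $\overline{R_X}/R_X$. The extension $G$ is determined by the action of $\sigma$ and the class of $g^2$ modulo $(1+\sigma)H$. This class is determined by the values at $g^2$ of the anti-invariant characters.

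Since $\sigma$ permutes a basis of $R_X$ freely, each anti-invariant character $\chi$ is represented by an anti-invariant $\lambda\in\overline{R_X}$. Then $\pi_*\lambda$ is $0$ or $K_{\widetilde W}$. Push-forward corresponds to composing $\chi$ with the transfer $G\to H$, which sends $g$ to $g^2$. The class $K_{\widetilde W}$ corresponds to the non-trivial character of $G/H$. The rule follows. ∎

## §5. The proof of Theorem 3

We use the notation of 1.1, with $I\ge2$. Suppose first that $G$ is infinite. The linear parts of $H$ form a finite subgroup of $SL_2(\mathbf C)$ preserving a lattice. As in §3, it has no element of order 5. So it is soluble, and so is $G$.

From now on $G$ is finite. Put $r=\operatorname{rank}\Delta_X$ and $c=\operatorname{rank}\Sigma_H$, so that $c\le r\le19$. Let $f$ be the number of fixed points of $\sigma$ on $X$. The first lemma should be compared with the bound $I\le21$ of [Bl].

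**Lemma 5.1.** *We have $I\le22-r$. If $I=2$, then $f\le20-r$. If $I=3$, then $f\le21-r$.*

*Proof.* Let $\Phi\subset X$ be the finite set of points with non-trivial stabilizer in $\langle\sigma\rangle$. The space $\mathrm H^*(X,\mathbf C)$ has dimension $24-r$ and lies in even degrees. By the Lefschetz formula,
$$\mathrm H^*(X,\mathbf C)=\mathbf C[\Phi]+e\,\mathbf C[\langle\sigma\rangle]$$
as virtual representations, for some integer $e$.

A faithful character occurs in $\mathrm H^{2,0}$ but not in $\mathbf C[\Phi]$, so $e\ge1$. Thus every character occurs. The trivial one occurs at least three times, in $\mathrm H^0$, $\mathrm H^2$ and $\mathrm H^4$. Hence $24-r\ge I+2$.

For prime $I$ we have $f=24-r-eI$. When $I=2$, the non-trivial character occurs in both $\mathrm H^{2,0}$ and $\mathrm H^{0,2}$, so $e\ge2$. ∎

**Lemma 5.2.** *If $I$ is even, then each of the types $A_{2j}$, $D_j$ and $E_j$ occurs an even number of times in $\Sigma_H$.*

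*Proof.* The involution $\tau=\sigma^{I/2}$ pairs off the components of $\Sigma_H$ which do not lie over its fixed points on $X$. A fixed point maps to a log terminal singularity of index 2 on $X/\tau$. Such a singularity has type $\frac1{4n}(1,2n-1)$ [AN], so the fixed point has type $A_{2n-1}$.

Suppose that its local group has image of order $m$ in $H$, and write $2n=km$. Over this point, $\widetilde Y/H$ is the toric quotient of the minimal resolution of $A_{k-1}$ by $C_m$. Its singularities are $k$ points of type $A_{m-1}$. If $m$ is odd, then $k$ is even. ∎

Suppose now that $G$ is insoluble or that $|G|\ge320$. By (X2) and Lemma 5.1, $c\le16$ would give $|G|\le18\cdot14$, and $c=17$ would give $|G|\le48\cdot5$. In both cases $G$ would be soluble. So either $c=18$ and $I\le4$, or $c=19$ and $I\le3$. By (X3), $H$ appears in Table 2.

**Claim 1.** $I\ne3$.

Suppose that $I=3$. If $c=19$, then $\Delta_X=\Sigma_H$ and $f\le2$. But in each row of Table 2 with $c=19$, the residues modulo 3 of the multiplicities add up to at least 4. So $f\ge4$, a contradiction. Thus $c=18$, and $H$ is $\mathfrak A_5$ or $4^2\mathfrak A_4$. (The remaining group would make $G$ soluble of order 288.)

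We use the following consequence of the holomorphic Lefschetz formula [AS]. If the fixed locus of a non-symplectic automorphism of order 3 of a smooth K3 surface consists of $k$ rational curves and $n$ isolated points, then $n=k+3$. The topological formula gives $n+2k<24$, so $3\le n\le9$. In our situation all fixed curves are exceptional, hence rational.

If $H=\mathfrak A_5$, then $G=\mathfrak A_5\times C_3$. The group $\mathfrak A_5$ permutes the isolated fixed points of $C_3$ on $\widetilde Y$. By 1.2 its stabilizers have order at most 5, so its orbits have at least 12 points. This contradicts $3\le n\le9$.

Let $H=4^2\mathfrak A_4$, so that $\Sigma_H=D_4+6A_2+2A_1$. The component $D_4$ and both components $A_1$ are $\sigma$-invariant.

Suppose that $r=18$. Then $f\le3$, so these components give all the fixed points on $X$. Under each of the two nodes, the local group of $S$ is cyclic of order 6. Its elements of order 3 have no eigenvalue 1 and have determinant different from 1, so they are scalars. Hence $\sigma$ fixes both exceptional curves pointwise. It must then have at least 5 isolated fixed points on $\widetilde X$, all on the $D_4$ configuration. But it has at most 2 there if it permutes the end curves cyclically. Otherwise it fixes the central curve pointwise and has at most 3.

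Suppose that $r=19$. Then $f\le2$, so the unique vertex of $\Delta_X\setminus\Sigma_H$ is adjacent to two of the three invariant components. The component of $\Delta_X$ containing this vertex is therefore $A_3$, $D_5$ or $D_6$. Its local group has order at most 16 and does not inject into $H$. By 1.1, $Y$ has at least $192/8=24$ singular points, which is impossible. This proves Claim 1.

**Claim 2.** $I=2$ *and* $H=C_2^4\rtimes\mathrm{Dih}_{10}$.

By Claim 1, $I$ is even. Lemma 5.2 leaves only $\mathfrak A_4\times\mathfrak A_4$, $C_2^4\rtimes\mathrm{Dih}_{10}$, $\mathfrak A_{4,4}$ and $\mathfrak A_6$. All have $c=19$. Hence $I=2$, $Y$ is smooth, and $f\le1$. The first group would make $G$ soluble of order 288. For the others, $\sigma$ has exactly one fixed point, of the unique type which has odd multiplicity in $\Sigma_H$.

If $H=\mathfrak A_6$, the exceptional curves of $\widetilde S$ are $A_4+A_3+A_2$ and one $(-4)$-curve. If $H=\mathfrak A_{4,4}$, they are $D_5+A_2+A_1$ and a chain of two $(-3)$-curves $B_1,B_2$. In both cases $b_2(S)=1$, $b_2(\widetilde S)=11$ and $p_g=q=0$. By Noether's formula, $K=K_{\widetilde S}$ has $K^2=-1$. Since $K$ is characteristic, $K^\perp\subset\operatorname{Num}\widetilde S$ is isomorphic to $L$.

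In the first case $K^\perp$ contains $A_4+A_3+A_2$. In the second, $K+B_1$ is a root of $K^\perp$ orthogonal to $D_5+A_2+A_1$, so $K^\perp$ contains $D_5+A_2+2A_1$. Both contradict Lemma 1.4 (2). This proves Claim 2.

Thus a finite $G$ is always soluble, of order at most 320. If equality holds, then $X$ has type $2A_4+3A_3+2A_1$, and the only fixed point of $\sigma$ has type $A_3$. This gives the stated singularities of $S$.

To identify $G$ in this case, write $C_2^4=\mathbf F_{16}$, with $C_5$ acting as $\mu_5$. The three cosets of $\mu_5$ are the $H$-conjugacy classes of involutions in $C_2^4$. The eight fixed points of such an involution form one $C_2^4$-orbit, and distinct involutions have no common fixed point. So the three classes correspond to three distinct points of $X$. As $f=1$, the group $G$ exchanges two of the classes.

The normalizer of $C_5$ in $G$ has order 20, is a complement to $C_2^4$, and acts semilinearly on $\mathbf F_{16}$. To exchange two cosets of $\mu_5$, it must contain a map $x\mapsto\lambda x^2$. Rescaling $x$ makes $\lambda=1$. Hence $G$ is the group in the theorem.

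Finally we show that the bound is attained. Mukai's quartic
$$\sum_i x_i^4-6\sum_{i<j}x_i^2x_j^2=0$$
is smooth and invariant under the complex reflection group $G_{29}$. The projective image of $G_{29}$ is an extension of $\mathfrak S_5$ by $C_2^4$, and its symplectic subgroup $M_{20}$ is the inverse image of $\mathfrak A_5$ ([Mu], [BS], [LT]).

Let $G$ be the inverse image of the subgroup $\mathbf F_5\rtimes\mathbf F_5^*\subset\mathfrak S_5$. It has order 320 and is not contained in $M_{20}$. The odd permutations in $\mathbf F_5\rtimes\mathbf F_5^*$ have order 4. So every element of prime order in $G$ is symplectic and has finitely many fixed points. Hence $G$ acts freely outside a finite set. The quotient $S$ has quotient singularities, $2K_S\sim0$, $K_S\not\sim0$ and $\pi_1(S^0)=G$. This completes the proof of Theorem 3. ∎

## Table 1

Here $G=\pi_1(W^0)$, $H=\pi_1(X^0)$, and $\Sigma\subset\Delta$ is the core. Every entry occurs with $\Delta=\Sigma$. Semidirect products are non-trivial, $C_4*Q_8$ is the central product, and $M_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$. The groups $H_{32}$, $G_n$, $G'_n$ and $G''_{32}$ are defined in 2.1.

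Three groups appear twice: $C_4\times C_2$, $C_4\times C_2^2$ and $C_2^2\rtimes C_4$. So there are 37 distinct groups $G$. In Nos. 11–19, $|G^{\rm ab}|$ is $8,4,6,8,8,12,8,8,6$ respectively.

| No. | $\Sigma$ | $H$ | Order of $G$ | $G$ |
|---|---|---|---|---|
| 1 | $\emptyset$ | $1$ | 2 | $C_2$ |
| 2 | $4A_1$ | $C_2$ | 4 | $C_4$, $C_2^2$ |
| 3 | $3A_2$ | $C_3$ | 6 | $C_6$, $\mathfrak S_3$ |
| 4 | $6A_1$ | $C_2^2$ | 8 | $C_2^3$, $C_4\times C_2$, $\mathrm{Dih}_8$ |
| 5 | $2A_3+A_1$ | $C_4$ | 8 | $C_8$, $C_4\times C_2$, $\mathrm{Dih}_8$, $Q_8$ |
| 6 | $2A_4$ | $C_5$ | 10 | $C_{10}$, $\mathrm{Dih}_{10}$ |
| 7 | $A_5+A_2+A_1$ | $C_6$ | 12 | $C_{12}$, $C_6\times C_2$, $\mathrm{Dih}_{12}$, $Q_{12}$ |
| 8 | $7A_1$ | $C_2^3$ | 16 | $C_4\times C_2^2$, $C_2^2\rtimes C_4$ |
| 9 | $2A_3+2A_1$ | $C_4\times C_2$ | 16 | $C_4^2$, $C_8\times C_2$, $C_4\times C_2^2$, $C_2^2\rtimes C_4$, $C_4\rtimes C_4$, $M_{16}$, $C_2\times\mathrm{Dih}_8$, $C_2\times Q_8$, $C_4*Q_8$ |
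| 10 | $4A_2$ | $C_3^2$ | 18 | $C_3\times C_6$, $C_3\times\mathfrak S_3$ |
| 11 | $3A_3$ | $C_4^2$ | 32 | $G_{32}$ |
| 12 | $A_4+4A_1$ | $\mathrm{Dih}_{10}$ | 20 | $\mathbf F_5\rtimes\mathbf F_5^*$ |
| 13 | $3A_2+2A_1$ | $\mathfrak A_4$ | 24 | $C_2\times\mathfrak A_4$ |
| 14 | $A_3+5A_1$ | $C_2\times\mathrm{Dih}_8$ | 32 | $G'_{32}$ |
| 15 | $2D_4+A_1$ | $C_2\times Q_8$ | 32 | $G''_{32}$ |
| 16 | $A_5+A_2+2A_1$ | $C_2\times\mathfrak A_4$ | 48 | $C_4\times\mathfrak A_4$ |
| 17 | $D_4+A_3+2A_1$ | $H_{32}$ | 64 | $G_{64}$, $G'_{64}$ |
| 18 | $2A_3+A_2+A_1$ | $C_3^2\rtimes C_4$ | 72 | $\mathbf F_9\rtimes\mathbf F_9^*$ |
| 19 | $A_3+3A_2$ | $C_4^2\rtimes C_3$ | 96 | $G_{96}$ |

## Table 2

These are the entries of Xiao's list referred to in (X3). The names of the larger groups follow [Mu] and [X].

| $H$ | Order | $c$ | $\Sigma_H$ |
|---|---|---|---|
| $\mathfrak A_5$ | 60 | 18 | $2A_4+3A_2+4A_1$ |
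| $C_2^4\rtimes\mathfrak S_3$ | 96 | 18 | $3A_3+3A_2+3A_1$ |
| $4^2\mathfrak A_4$ | 192 | 18 | $D_4+6A_2+2A_1$ |
| $\mathfrak S_5$ | 120 | 19 | $A_5+A_4+2A_3+A_2+2A_1$ |
| $F_{128}$ | 128 | 19 | $D_6+D_4+2A_3+3A_1$ |
| $\mathfrak A_4\times\mathfrak A_4$ | 144 | 19 | $2A_5+4A_2+A_1$ |
| $C_2^4\rtimes\mathrm{Dih}_{10}$ | 160 | 19 | $2A_4+3A_3+2A_1$ |
| $L_2(7)$ | 168 | 19 | $A_6+2A_3+3A_2+A_1$ |
| $H_{192}$ | 192 | 19 | $D_4+A_5+2A_3+A_2+2A_1$ |
| $T_{192}$ | 192 | 19 | $E_6+3A_3+A_2+2A_1$ |
| $\mathfrak A_{4,4}$ | 288 | 19 | $2D_5+A_3+2A_2+2A_1$ |
| $\mathfrak A_6$ | 360 | 19 | $2A_4+2A_3+2A_2+A_1$ |
| $F_{384}$ | 384 | 19 | $D_6+2A_3+3A_2+A_1$ |
| $M_{20}$ | 960 | 19 | $D_4+2A_4+3A_2+A_1$ |
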